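\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\xp}{X_\perp}
\newcommand{\mper}{m_\perp}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Ran}{\operatorname{Ran}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}
\numberwithin{equation}{section}

\title[A product formula near the Landau levels]
{A Product Formula for the Resonances\\ near the Landau levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the 3D Schr\"odinger operator with constant magnetic field of strength $b>0$, perturbed by an electric potential decaying super-exponentially along the field. In the variable $k=\sqrt{z-2bq}$, its resonances near the Landau level $2bq$ turn out to be the zeros of a single entire function of $1/k$, of order less than one. This yields short proofs of the theorems of Bony, Bruneau and Raikov. Their upper bound on the number of resonances follows from Jensen's formula, and their Breit-Wigner representation of the spectral shift function is the logarithmic derivative of a Hadamard product. Both come with sharper estimates. The refinements for potentials of definite sign are proved as well.
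\end{abstract}

\maketitle

\section{Introduction}

Let $b>0$, write ${\bf x}=(\xp,x_3)\in\R^2\times\R$, and consider in $L^2(\R^3)$ the operator
$$
H_0:=H_{0,\perp}\otimes I+I\otimes D_{x_3}^2,\qquad
H_{0,\perp}:=\Big(D_{x_1}+\frac b2x_2\Big)^2+\Big(D_{x_2}-\frac b2x_1\Big)^2-b,
$$
where $D_\nu=-i\partial_\nu$. The eigenvalues of $H_{0,\perp}$ are the Landau levels $2bq$, $q\in\N=\{0,1,\dots\}$. The corresponding eigenprojections $p_q$ have integral kernels equal to $b/2\pi$ on the diagonal. We set $H:=H_0+V$, where $V$ is real, measurable, not almost everywhere zero, and satisfies
\begin{equation}\label{decay}
V({\bf x})=\cO\big(\langle\xp\rangle^{-\mper}e^{-N|x_3|}\big)
\quad\text{for some }\mper>2\text{ and every }N>0.
\end{equation}
These assumptions are in force throughout, and $q$ is fixed.

For $V$ of definite sign, Fern\'andez and Raikov \cite{FR} found that the spectral shift function (SSF) of the pair $(H,H_0)$ is singular at the Landau levels. Bony, Bruneau and Raikov \cite{BBR} then introduced the resonances of $H$ and proved three theorems on them: an upper bound on their number near $2bq$, localization and lower bounds for small $V$ of definite sign, and a Breit-Wigner formula for the SSF. Their method was adapted to other magnetic operators in \cite{Kh,Sa1,Sa2}. For $V$ of definite sign and generic coupling constants, the asymptotics of the counting function was later obtained in \cite{BBR2}; see also the survey \cite{BBR3}.

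The analysis in \cite{BBR} is carried out separately on each shrinking domain $2bq+r\Omega$. An $r$-dependent determinant is bounded there from above and from below, and is then factorized by a result of Sj\"ostrand \cite{Sj}. This describes a regularized SSF, which has to be compared with the true one.

The purpose of this note is to give a simpler proof of these theorems. We use one determinant $F(k)$, where $z=2bq+k^2$, and we factorize it once, on a fixed circle:
$$
F(k)=k^\ell e^{h(k)}\prod_j\Big(1-\frac{k_j}{k}\Big).
$$
Here $k_j$ are the resonances and $h$ is holomorphic at $k=0$. The product is an entire function of $1/k$ equal to $1$ at the origin, and this normalization replaces the lower bounds near the threshold. For general $V$, the upper bound and the Breit-Wigner formula then require only the theorems of Jensen and Hadamard. No regularized SSF is needed, and the estimates lose their logarithmic factor when $V$ has power-like decay in $\xp$.

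The decomposition \eqref{split} and the idea of cutting the spectrum of its singular part come from \cite{BBR}. So does the strategy for the refinements in the definite-sign case, which we shorten by means of one elementary lemma. Hadamard factorization is a classical route to formulas of Breit-Wigner type in Euclidean scattering \cite{Me,Zw}, and Jensen's formula in the exterior of a disc is a standard way to count eigenvalues (see e.g. \cite{DHHK}). To our knowledge, they have not been applied in this way at a Landau level. No result of \cite{BBR} is used in our proofs.

In Section 2 we define the resonances and the determinant $F$. Section 3 contains the product formula and the upper bound (Theorem \ref{T1}). Section 4 treats small potentials of definite sign (Theorem \ref{T2}), and Section 5 the SSF (Theorem \ref{T3}). The three theorems are numbered as their counterparts in \cite{BBR}.

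\section{Resonances and the perturbation determinant}

We write $z=2bq+k^2$ with $0<|k|<\sqrt{2b}$, the open first quadrant corresponding to the physical half-plane $\Im z>0$. In that quadrant put $R_0=(H_0-z)^{-1}$, $R=(H-z)^{-1}$, and
$$
T(k):=JvR_0v,\qquad v:=|V|^{1/2},\qquad J:={\rm sign}\,V .
$$
Here $J$ takes the values $\pm1$, and is chosen constant if $V$ has a definite sign. Set also
$$
W(\xp):=\int_\R|V(\xp,x_3)|\,dx_3 .
$$
The trace class and the Hilbert-Schmidt class are denoted by $S_1$ and $S_2$, with norms $\|\cdot\|_1$ and $\|\cdot\|_2$. For their determinants $\det$ and ${\det}_2$ we refer to \cite{Si}.

\begin{lem}\label{L1}
The function $T$ extends holomorphically to $0<|k|<\sqrt{2b}$, and
\begin{equation}\label{split}
T(k)=\frac{iJ}{k}B+A(k).
\end{equation}
Here $0\le B\in S_1$ has the same non-zero eigenvalues as $\frac12p_qWp_q$, we have $A(0)\in S_2$, and $A(k)-A(0)$ is holomorphic in $|k|<\sqrt{2b}$ with values in $S_1$.
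\end{lem}

\begin{proof}
Let $Q(\kappa)$ have the kernel $ie^{i\kappa|x-y|}/2\kappa$ on $\R$, and let $\Pi:=I-\sum_{j\le q}p_j\otimes I$. Then
\begin{equation}\label{R0}
R_0=\sum_{j\le q}p_j\otimes Q(\kappa_j)+\Pi(H_0-z)^{-1},
\end{equation}
where $\kappa_q=k$, and $\kappa_j=\sqrt{2b(q-j)+k^2}$ is holomorphic and non-zero in $|k|<\sqrt{2b}$ for $j<q$.

The last term of \eqref{R0} is holomorphic in this disc, and
$$
\|v\Pi(H_0-z)^{-1}\|_2^2=\frac{b}{4\pi^2}\|V\|_{L^1}\sum_{j>q}\int_\R\frac{d\eta}{|\eta^2+2bj-z|^2}<\infty .
$$
Its contribution to $T(k)$ is therefore in $S_2$. Its contribution to $A(k)-A(0)$ is
$k^2Jv\Pi(H_0-z)^{-1}\cdot\Pi(H_0-2bq)^{-1}v$, a product of two operators of $S_2$.

For the other terms, note that $\langle\xp\rangle^{-\mper/2}p_j\langle\xp\rangle^{-\mper/2}\in S_1$, and that
$$
\frac{ie^{i\kappa|x-y|}}{2\kappa}=\frac{ie^{-i\kappa(x-y)}}{2\kappa}
-\int_\R{\bf 1}_{x>t}\,e^{i\kappa(x-t)}\;{\bf 1}_{y<t}\,e^{i\kappa(y-t)}\,dt .
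$$
After multiplication by $e^{-N|x|-N|y|}$ with $N$ large, the first term on the right has rank one, and the integrand has rank one and norm $\cO(e^{-(N-3|\Im\kappa|)|t|})$. So these terms contribute $S_1$-valued holomorphic functions, except for a simple pole at $k=0$ coming from $j=q$. Its residue is $iJB$, where $B=L^*L$ and $Lf=2^{-1/2}p_q\int vf\,dx_3$. Finally, $LL^*=\frac12p_qWp_q$.
\end{proof}

Formula \eqref{R0} also continues $R_0$ as an operator from $e^{-N|x_3|}L^2$ to $e^{N|x_3|}L^2$, for $N$ large. In the first quadrant, the resolvent equation gives
\begin{equation}\label{res}
(I+T)^{-1}=I-JvRv,\qquad R=R_0-R_0v(I+T)^{-1}JvR_0 .
\end{equation}
By the analytic Fredholm theorem, $R$ continues meromorphically to $0<|k|<\sqrt{2b}$ between the same spaces, with principal parts of finite rank, and \eqref{res} persists. The following is the definition of \cite{BBR}, read in the coordinate $k$.

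\begin{defi}
The resonances of $H$ near $2bq$ are the poles of $R$. The multiplicity of a resonance is the rank of the residue of $R$ with respect to $z$.
\end{defi}

Resonances and zeros are always counted with multiplicity. Choose a finite-rank operator $A_0$ with $\|A(0)-A_0\|\le1/8$, and put $U:=I+A(0)-A_0$ and $A_1(k):=A(k)-A(0)+A_0$. Then
\begin{equation}\label{UAB}
I+T(k)=U+A_1(k)+\frac{iJ}{k}B,\qquad\|U-I\|\le\frac18 ,
\end{equation}
where $U$ is constant and $A_1$ is holomorphic in $S_1$ on the whole disc. Hence
$$
F(k):=\det\big((I+T(k))U^{-1}\big)
$$
is holomorphic in $0<|k|<\sqrt{2b}$.

\begin{prop}\label{P1}
The zeros of $F$ are the resonances, with the same multiplicities. In the first quadrant, $F\ne0$, $R_0-R\in S_1$, and
\begin{equation}\label{logder}
\partial_z\ln F=\tr(R_0-R).
\end{equation}
\end{prop}

\begin{proof}
In the first quadrant $I+T$ is invertible, and $vR_0\in S_2$ by the computation in Lemma \ref{L1}. By \eqref{res} and the cyclicity of the trace,
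$$
\partial_z\ln F=\tr\big((I+T)^{-1}JvR_0\cdot R_0v\big)=\tr(R_0-R).
$$

The comparison of multiplicities is in the spirit of \cite{GS}. Fix $k_0\neq0$, and use $z$ as a coordinate near the corresponding point $z_0$. For a meromorphic operator function $M$, let $d(M)$ be the dimension of the space of principal parts at $z_0$ of $M(z)f(z)$, where $f$ runs over the holomorphic vector-valued germs. This number does not increase if we multiply $M$ on either side by a holomorphic function, or add one to it. So \eqref{res} gives $d(R)=d((I+T)^{-1})$.

Take a Schur complement with respect to a large finite-dimensional subspace, and then the Smith form of the resulting matrix. Near $z_0$ we obtain
$$
(I+T)U^{-1}=E_1\big({\rm diag}((z-z_0)^{n_1},\dots,(z-z_0)^{n_p})\oplus I\big)E_2,
$$
with $E_1,E_2$ invertible and $E_i-I$ holomorphic in $S_1$. Thus $d((I+T)^{-1})=\sum n_i$, which is the order of $F$ at $z_0$.

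It remains to compute $d(R)$. Let $R_{-j}$ be the coefficient of $(z-z_0)^{-j}$ in $R$. For $\varphi\in C_0^\infty$ we have $R(H-z)\varphi=\varphi$, so $R_{-j-1}\varphi=R_{-j}(H-z_0)\varphi$ for $j\ge1$. As the ranks are finite, $\Ran R_{-j}\subset\Ran R_{-1}$. Hence the residues of the functions $Rf$ fill exactly $\Ran R_{-1}$. Moreover $(H-z)Rf=f$ in the sense of distributions, so the principal part $\sum u_j(z-z_0)^{-j}$ of $Rf$ satisfies $u_{j+1}=(H-z_0)u_j$, and is determined by $u_1$. Therefore $d(R)=\rank R_{-1}$.
\end{proof}

\begin{rem}
Let $\widetilde U(k)$ be invertible on some domain, with $\widetilde U-U$ holomorphic in $S_1$. Then $\det((I+T)\widetilde U^{-1})=F/\det(\widetilde UU^{-1})$ has the same zeros as $F$ in that domain.
\end{rem}

\section{The number of resonances near a Landau level}

Let $\lambda_1\ge\lambda_2\ge\dots$ be the non-zero eigenvalues of $B$. There are infinitely many: the functions in $\Ran p_q$ are real analytic, so $p_qWp_q$ is injective on $\Ran p_q$. Writing $n_+(s;\cdot)$ for the number of eigenvalues greater than $s$, we have
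$$
n(s):=n_+(s;B)=n_+(2s;p_qWp_q).
$$
The known eigenvalue asymptotics for Toeplitz operators and the min-max principle give, as $s\searrow0$,
\begin{equation}\label{toep}
n(s)=\begin{cases}
\cO(s^{-2/\mper})&\text{always \cite[Theorem 2.6]{Ra}},\\
\cO(|\ln s|)&\text{if }W=\cO(e^{-c|\xp|^2}),\ c>0\ \text{\cite{RW}},\\
\cO(|\ln s|/\ln|\ln s|)&\text{if $W$ has compact support \cite{RW}}.
\end{cases}
\end{equation}
Since $2/\mper<1$, the first estimate implies
\begin{equation}\label{Lam}
\Lambda(s):=\sum_j\ln\Big(1+\frac{\lambda_j}{s}\Big)=\int_0^\infty\frac{n(t)}{s+t}\,dt=\cO(s^{-2/\mper}).
\end{equation}
We shall also use the inequality $|\det(I+K_1+K_2)|\le\det(I+|K_1|)\det(I+|K_2|)$ for $K_1,K_2\in S_1$ (see \cite{SS}). For bounded $M$, it gives
\begin{equation}\label{det}
\big|\det\big(I+(K_1+K_2)M\big)\big|\le e^{\|M\|\,\|K_1\|_1}\det\big(I+\|M\|\,|K_2|\big).
\end{equation}

Fix $s_0<\sqrt{2b}$ such that $F\neq0$ on $|k|=s_0$; it can be taken arbitrarily close to $\sqrt{2b}$. Let $k_j$ be the resonances in $0<|k|<s_0$.

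\begin{prop}\label{P2}{\bf Product formula.}
We have $\sum|k_j|<\infty$. There exist $\ell\in{\mathbb Z}$ and a function $h$, holomorphic near the disc $|k|\le s_0$, such that
\begin{equation}\label{prod}
F(k)=k^\ell e^{h(k)}\prod_j\Big(1-\frac{k_j}{k}\Big),\qquad0<|k|\le s_0 .
\end{equation}
\end{prop}

\begin{proof}
Let $\ell$ be the winding number of $F$ on $|k|=s_0$. Near this circle, $k^{-\ell}F$ has a holomorphic logarithm. Split its Laurent series as $h+h_-$, where $h_-$ contains the negative powers. The formulas
$$
E(1/k):=k^{-\ell}e^{-h(k)}F(k)\quad(0<|k|\le s_0),\qquad E(1/k):=e^{h_-(k)}\quad(|k|\ge s_0)
$$
define an entire function $E$ with $E(0)=1$ and zeros $1/k_j$. By \eqref{UAB} and \eqref{det}, $\ln|F(k)|\le C+\Lambda(|k|/2)$ for $|k|\le s_0$. So $E$ has order at most $2/\mper<1$ by \eqref{Lam}, and \eqref{prod} is Hadamard's factorization of $E$.
\end{proof}

\begin{thm}\label{T1}{\bf Upper bound.}
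As $r\searrow0$, the number ${\mathcal N}(r)$ of resonances in $r<|k|<s_0$ satisfies
\begin{equation}\label{upper}
{\mathcal N}(r)=\cO\Big(\sum_{\lambda_j>r/2}\ln\Big(1+\frac{\lambda_j}{r}\Big)\Big)
=\cO\big(n_+(r;p_qWp_q)\,|\ln r|\big).
\end{equation}
\end{thm}

\begin{proof}
Put $\rho=2r/3$, and denote by $\langle\cdot\rangle_\rho$ the mean value on $|k|=\rho$. Jensen's formula for $E$ gives
$$
{\mathcal N}(r)\ln\frac32\le\sum_{|k_j|>\rho}\ln\frac{|k_j|}{\rho}
=\langle\ln|F|\rangle_\rho-\ell\ln\rho-\Re h(0).
$$
Let $B_r:=B{\bf 1}_{[0,r/2]}(B)$ and $U_r(k):=U+iJB_r/k$. For $|k|\ge\rho$ we have $\|U_r-I\|\le\frac18+\frac34$, so that $\|U_r^{-1}\|\le8$ and
$$
F=\det\Big(I+\Big(A_1+\frac{iJ}{k}(B-B_r)\Big)U_r^{-1}\Big)\,\det\Big(I+\frac{iJ}{k}B_rU^{-1}\Big).
$$
The second factor is holomorphic and non-zero for $\rho\le|k|\le\infty$, and equals $1$ at infinity. Hence it contributes nothing to $\langle\ln|F|\rangle_\rho$. Applying \eqref{det} to the first factor, we get
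$$
{\mathcal N}(r)\ln\frac32\le\sum_{\lambda_j>r/2}\ln\Big(1+\frac{12\lambda_j}{r}\Big)+\cO(|\ln r|).
$$
The error is absorbed by the term $j=1$. The sum has $n_+(r;p_qWp_q)$ terms, each of them $\cO(|\ln r|)$.
\end{proof}

\begin{rem}
Theorem 1 of \cite{BBR} is the last bound in \eqref{upper} for the smaller set $r<|k|<2r$, together with \eqref{toep}. By \eqref{Lam}, the first bound gives ${\mathcal N}(r)=\cO(r^{-2/\mper})$, with no logarithm.
\end{rem}

\section{Potentials of definite sign}

Here $J=\pm1$ is constant. The refinements available in this case rest on the following form of a lemma of Landau (see \cite[\S3.9]{Ti}, and compare \cite{Sj}).

\begin{lem}\label{L2}
Let $\Omega\subset\subset\Omega'$ be bounded domains of $\C$, let $z_*\in\Omega$, and let $K\subset\Omega$ be compact. There is $C>0$ with the following property. If $f$ is holomorphic in $\Omega'$, $|f|\le e^M$ and $|f(z_*)|\ge e^{-M}$, then $f$ has at most $CM$ zeros $z_i$ in $\Omega$, and
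$$
\Big|\frac{f'(z)}{f(z)}-\sum_i\frac1{z-z_i}\Big|\le CM,\qquad z\in K .
$$
\end{lem}

\begin{proof}
Shrink $\Omega'$ so that its boundary is smooth, and let $\Gamma(z,w)>0$ be its Green function. Then $\Gamma(z,w)+\ln|z-w|$ is smooth in $\Omega'\times\Omega'$. The function
$$
u:=M-\ln|f|-\sum_i\Gamma(\cdot,z_i)
$$
is superharmonic in $\Omega'$, non-negative by the minimum principle, and harmonic in $\Omega$. Moreover $u(z_*)+\sum_i\Gamma(z_*,z_i)\le2M$. Since $\Gamma(z_*,\cdot)\ge c>0$ on $\Omega$, there are at most $2M/c$ zeros. By Harnack's inequality, $\nabla u=\cO(M)$ on $K$. It remains to apply $2\partial_z$ to the definition of $u$.
\end{proof}

The resonances of $H_\varepsilon:=H_0+\varepsilon V$ gather around the half-line $-iJ\,]0,+\infty[$. For $\delta>0$, set
$$
{\mathcal C}_\delta:=\{k\in\C;\ -J\Im k>|\Re k|/\delta\}.
$$

\begin{thm}\label{T2}{\bf Localization, upper and lower bounds.}
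Let $V$ have the definite sign $J$, and let $0<s_0<\sqrt{2b}$ and $\delta>0$. There is $\varepsilon_0>0$ such that the following holds for $0<\varepsilon\le\varepsilon_0$.

{\rm (i)} All the resonances of $H_\varepsilon$ with $0<|k|<s_0$ lie in ${\mathcal C}_\delta$.

{\rm (ii)} Uniformly in $\varepsilon$ and $0<r<s_0/3$, the number of resonances in $r<|k|<2r$ is
$$
\cO\big(n_+(r;\varepsilon p_qWp_q)-n_+(8r;\varepsilon p_qWp_q)\big).
$$

{\rm (iii)} If $W=\cO(e^{-c|\xp|^2})$ for some $c>0$, there is a sequence $r_l\searrow0$ in $]0,s_0[$ such that the number of resonances in ${\mathcal C}_\delta\cap\{r_{l+1}<|k|<r_l\}$ equals
$$
\rank{\bf 1}_{[2r_{l+1},2r_l]}(\varepsilon p_qWp_q)\ge1 .
$$
In particular, $H_\varepsilon$ has infinitely many resonances near $2bq$.
\end{thm}

\begin{proof}
Replacing $V$ by $\varepsilon V$ multiplies $T$, $B$ and $A$ by $\varepsilon$, and $\|\varepsilon A(k)\|=\cO(\varepsilon)$ for $|k|\le s_0$.

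(i) For $k\notin{\mathcal C}_\delta$ and $t\ge0$ we have $|1+iJt/k|\ge\delta/\sqrt{1+\delta^2}$. This bounds the inverse of $I+iJ\varepsilon B/k$, so $I+\varepsilon T$ is invertible for small $\varepsilon$.

(ii) Let $B':=\varepsilon B{\bf 1}_{]r/2,4r]}(\varepsilon B)$. Its rank $p$ is the difference appearing in the statement. Assume $\|\varepsilon A\|\le1/8$. For $2r/3<|k|<3r$, the inverse of $I+iJ(\varepsilon B-B')/k$ has norm at most $4$, so that of $\widetilde U:=I+\varepsilon T-iJB'/k$ has norm at most $8$. The resonances in this annulus are the zeros of
$$
f(k):=\det\big((I+\varepsilon T)\widetilde U^{-1}\big)=\det\Big(I+\frac{iJ}{k}B'\widetilde U^{-1}\Big),\qquad|f|\le49^p .
$$
At the real point $k=r$ we have $\|(I+\varepsilon T)^{-1}\|\le2$, and therefore
$$
|f(r)|^{-1}=\Big|\det\Big(I-\frac{iJ}{r}B'(I+\varepsilon T)^{-1}\Big)\Big|\le9^p .
$$
Now apply Lemma \ref{L2} to $\zeta\mapsto f(r\zeta)$, with $z_*=1$, $\Omega=\{\frac34<|\zeta|<2\}$ and $\Omega'=\{\frac23<|\zeta|<3\}$.

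(iii) By \eqref{toep}, $n(s)=\cO(|\ln s|)$. Hence there is $\gamma\in]0,1[$ such that $\lambda_{j+1}\le(1-\gamma)\lambda_j$ for infinitely many $j$. Indeed, if this fails for a given $\gamma$, then $n(s)\ge|\ln s|/|\ln(1-\gamma)|-\cO(1)$, which is impossible for small $\gamma$. Let $r_l<s_0$ be the midpoints of the corresponding intervals $[\varepsilon\lambda_{j+1},\varepsilon\lambda_j]$. On the circles $|k|=r_l$ we have $\|(I+iJ\varepsilon B/k)^{-1}\|\le2/\gamma$. So if $\|\varepsilon A\|<\gamma/2$, the functions
$$
\det\Big(I+\frac{iJ\varepsilon}{k}B\,(I+t\varepsilon A(k))^{-1}\Big),\qquad0\le t\le1,
$$
do not vanish on these circles, and their number of zeros in $r_{l+1}<|k|<r_l$ is independent of $t$. For $t=0$ the zeros are the points $-iJ\varepsilon\lambda_j$. For $t=1$ they are the resonances, which lie in ${\mathcal C}_\delta$ by (i).
\end{proof}

\section{The spectral shift function}

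We return to a potential of arbitrary sign. Since $R_0-R\in S_1$, Krein's theorem \cite[Chapter 8]{Ya} provides the SSF. It is a real function $\xi\in L^1(\R;\langle\mu\rangle^{-2}d\mu)$, unique up to a constant, such that
$$
\tr(R_0-R)=\int_\R\frac{\xi(\mu)}{(\mu-z)^2}\,d\mu,\qquad\Im z>0 .
$$
The imaginary part of the right-hand side is $\pi$ times the derivative in $\Re z$ of the Poisson integral of $\xi$. So \eqref{logder} gives, in the sense of distributions,
\begin{equation}\label{xi}
\xi'(\mu)=\frac1\pi\Im\partial_z\ln F\big|_{z=\mu+i0},\qquad0<|\mu-2bq|<2b .
\end{equation}
Together with \eqref{prod}, this is already an exact Breit-Wigner formula. To localize it, we only have to sort the factors of the product.

Fix one of the half-axes $\R_\pm=\pm]0,+\infty[$, and an open sector $\Sigma\supset\R_\pm$ with vertex $0$ and opening less than $2\pi$. Let $\sqrt z$ be the branch on $\Sigma$ which lies in the first quadrant just above $\R_\pm$. We identify $2bq+z$, $z\in\Sigma$, with the point $k=\sqrt z$. Let ${\mathcal W}\subset\subset\Omega\subset\subset\Sigma$ be open sets, $\Omega$ being a simply connected domain, and assume ${\mathcal I}:={\mathcal W}\cap\R_\pm\neq\emptyset$. Denote by ${\rm Res}_r$ the family of resonances in $2bq+r\Omega$, and put
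$$
\Phi(\lambda):=\sum_j\arctan\frac{\lambda_j}{\sqrt\lambda}=\tr\arctan\frac{p_qWp_q}{2\sqrt\lambda},\qquad
\sigma_2(s):=\sum_j\frac{\lambda_j^2}{s^2+\lambda_j^2}.
$$

\begin{thm}\label{T3}{\bf Breit-Wigner formula.}
{\rm (i)} For $r>0$ small enough, there is a function $g(\cdot,r)$ holomorphic in $\Omega$ such that, for $\mu\in2bq+r{\mathcal I}$,
\begin{equation}\label{BW}
\xi'(\mu)=\frac1{\pi r}\Im g'\Big(\frac{\mu-2bq}{r},r\Big)
+\sum_{\substack{w\in{\rm Res}_r\\ \Im w\ne0}}\frac{\Im w}{\pi|\mu-w|^2}
-\sum_{\substack{w\in{\rm Res}_r\\ w\in2bq+r{\mathcal I}}}\delta(\mu-w).
\end{equation}
Uniformly for $z\in{\mathcal W}$, we have $g(z,r)=\cO(\Lambda(\sqrt r))=\cO(r^{-1/\mper})$.

{\rm (ii)} Assume moreover that $V$ has the definite sign $J$, and that the closure of $\sqrt\Sigma$ does not meet $-iJ\,]0,+\infty[$. Then, for $\lambda\in r{\mathcal I}$,
\begin{equation}\label{BW2}
\frac1r\Im g'\Big(\frac\lambda r,r\Big)=\frac1r\Im\widetilde g\,'\Big(\frac\lambda r,r\Big)+\Im\widetilde g_1'(\lambda)+{\bf 1}_{]0,+\infty[}(\lambda)\,J\Phi'(\lambda).
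\end{equation}
Here $\widetilde g(\cdot,r)$ is holomorphic in $\Omega$ and is $\cO(|\ln r|)$ uniformly on ${\mathcal W}$, while $\widetilde g_1$ is holomorphic in $\Sigma$ and satisfies $|\widetilde g_1(z)|\le C\sigma_2(\sqrt{|z|})^{1/2}$.
\end{thm}

\begin{proof}
(i) Put $\zeta_j:=k_j/\sqrt r$. The elements of ${\rm Res}_r$ are the points $2bq+r\zeta_j^2$ with $\zeta_j\in\sqrt\Omega$. Hence
\begin{equation}\label{g}
g'(z,r):=\partial_z\ln F(\sqrt{rz})-\sum_{\zeta_j\in\sqrt\Omega}\frac1{z-\zeta_j^2}
\end{equation}
is holomorphic in $\Omega$. Let $g$ be its primitive vanishing at a fixed point of $\Omega$. Then \eqref{BW} is just \eqref{xi}, and it suffices to bound $g'$ on compact subsets of $\Omega$. By \eqref{prod},
$$
g'(z,r)=\frac{\ell}{2z}+\frac{\sqrt r\,h'(\sqrt{rz})}{2\sqrt z}
+\sum_{\zeta_j\notin\sqrt\Omega}\frac{\zeta_j}{2z(\sqrt z-\zeta_j)}
-\sum_{\zeta_j\in\sqrt\Omega}\Big(\frac1{2z}+\frac1{2\sqrt z(\sqrt z+\zeta_j)}\Big).
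$$
In the first sum, $|\sqrt z-\zeta_j|\ge c(1+|\zeta_j|)$. In the second, $|\zeta_j|\ge c$, and $|\sqrt z+\zeta_j|\ge c$ because $\sqrt\Sigma$ has opening less than $\pi$. So the $j$-th term is always $\cO(\min(1,|\zeta_j|))$. With $s=\sqrt r$, Theorem \ref{T1} gives
$$
\sum_j\min(1,|\zeta_j|)=\frac1s\int_0^s{\mathcal N}(t)\,dt
\le\frac Cs\sum_j\int_0^{\min(s,2\lambda_j)}\ln\Big(1+\frac{\lambda_j}{t}\Big)dt\le C'\Lambda(s).
$$
Indeed, the last integral is $\cO(\lambda_j)$ if $\lambda_j\le s$, and is at most $s\ln(1+\lambda_j/s)+s$ if $\lambda_j>s$. As $\Lambda(s)\to\infty$ when $s\searrow 0$, this proves (i).

(ii) For $k\in\sqrt\Sigma$ and $t\ge0$ we have $|k+iJt|\ge c(|k|+t)$. So $Y(k):=(I+iJB/k)^{-1}$ is uniformly bounded on $\sqrt\Sigma$, and $\|Y-I\|_2^2\le C\sigma_2(|k|)$. Therefore
$$
\widetilde g_1(k^2):=\tr\big((Y(k)-I)A(0)\big)
$$
has the stated properties. Recall that if $K_1,K_2\in S_2$, $K_1-K_2\in S_1$ and $I+K_2$ is invertible, then
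$$
\det\big((I+K_1)(I+K_2)^{-1}\big)=e^{\tr(K_1-K_2)}\,\frac{{\det}_2(I+K_1)}{{\det}_2(I+K_2)} .
$$
This is clear for $K_2\in S_1$, and extends by continuity. Since $Y(I+T)=I+YA$, the choice $K_1=YA$, $K_2=U-I$ yields
\begin{equation}\label{FG}
F(k)=\det\Big(I+\frac{iJ}{k}B\Big)\,e^{\widetilde g_1(k^2)}\,G(k),\qquad
G:=c_0\,e^{\tr(Y(A-A(0)))}\,{\det}_2(I+YA),
\end{equation}
where $c_0\ne0$ is a constant. For $k\in\sqrt\Sigma$, $|k|\le s_0$, both $\|YA\|_2$ and $\|Y(A-A(0))\|_1$ are bounded. So $G$ is bounded there, and its zeros are those of $F$.

Fix $z_*\in\Omega$ just above ${\mathcal I}$. At $k=\sqrt{rz_*}$, the first identity in \eqref{res} shows that $(I+YA)^{-1}=(I+T)^{-1}Y^{-1}$ has norm $\cO(r^{-3/2})$. Consider the factors $(1+\tau)e^{-\tau}$ of ${\det}_2(I+YA)$, where $\tau$ runs over the eigenvalues of $YA$. Those with $|\tau|\le1/2$ have a product of modulus at least $e^{-\|YA\|_2^2}$. There are at most $4\|YA\|_2^2$ others, each of modulus at least $cr^{3/2}$. Thus $|G(\sqrt{rz_*})|\ge r^C$ for small $r$.

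Apply Lemma \ref{L2} to $z\mapsto G(\sqrt{rz})$, with $\Omega\subset\subset\Omega'\subset\subset\Sigma$ and $M=C|\ln r|$. It shows that the function $\widetilde g$, defined like $g$ with $G$ in place of $F$, is $\cO(|\ln r|)$ on ${\mathcal W}$. Finally, the first factor in \eqref{FG} has argument $J\Phi(k^2)$ for $k>0$, and is real for $k\in i\R$. Taking the logarithmic derivative of \eqref{FG} gives \eqref{BW2}.
\end{proof}

\begin{rems}
(i) For fixed $s_1>0$ and $s=s_1\sqrt r/2$, we have
$$
\Lambda(\sqrt r)=\cO(\Lambda(s))=\cO\Big(n_+(s_1\sqrt r;p_qWp_q)\,|\ln r|+\sum_{\lambda_j\le s}\frac{\lambda_j}{s}\Big).
$$
So our estimate of $g$ implies the one in \cite[Theorem 3]{BBR}, and it replaces the bound $\cO(|\ln r|\,r^{-1/\mper})$ given there by $\cO(r^{-1/\mper})$. The hypothesis on $\Sigma$ in (ii) is the condition imposed there on the angles of the sector.

(ii) The simple connectivity of $\Omega$ serves only to provide single-valued primitives. For an arbitrary domain $\Omega\subset\subset\Sigma$, the same proof gives \eqref{BW}, \eqref{BW2} and the estimates for $g'$ and $\widetilde g\,'$, which are the functions occurring in these formulas.
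\end{rems}

\end{document}
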